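\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand\defn[1]{\textit{\textbf{#1}}}
\newcommand\G{\mathcal G}
\newcommand\ex{\mathrel{\lhd}}

\title{First-order combinatorial proofs without sequentialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\begin{minipage}{4.75in}
\hspace{3ex}Hughes showed that the valid first-order formulas are exactly those with a \textsl{combinatorial proof}, a kind of graph homomorphism. This paper gives a short, self-contained proof of his theorem. Soundness is read off from two prenex forms, so a combinatorial proof is never turned back into a derivation. Completeness comes from a term model.
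\end{minipage}\end{center}

\section{Introduction}\label{sec:intro}

A combinatorial proof \cite{Hug19} of a formula $\varphi$ is a \emph{skew bifibration} $f:N\to\G(\varphi)$, where $\G(\varphi)$ is a graph built from $\varphi$ and $N$ is a graph with linked pairs of vertices, called a \emph{fonet}. Here is Hughes's example for $\varphi=\exists x(\bar px\vee\forall y\,py)$:
\begin{center}
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.4pt},c/.style={circle,draw,inner sep=1.4pt}]
\node[v,label=below:$x$] (x) at (0,0){};
\node[v,label=below:$\bar px$] (a) at (1,-.4){};
\node[v,label=below:$y$] (y) at (2,-.25){};
\node[v,label=below:$py$] (b) at (3,0){};
\node[v] (x1) at (0,1.4){}; \node[v] (x2) at (0,2){};
\node[c] (a1) at (1,1){}; \node[v] (y1) at (2,1.75){}; \node[c] (b1) at (3,2){};
\draw (x)--(a) (x)--(y) (x)--(b) (x1)--(a1) (x2)--(y1) (x2)--(b1);
\draw[dotted,thick] (x2)--(x1) (x1)--(x) (a1)--(a) (y1)--(y) (b1)--(b);
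\node at (-1,1.7){$N$}; \node at (-1,0){$\G(\varphi)$};
\end{tikzpicture}
\end{center}
The two hollow vertices are linked, and $f$ maps downwards.

The earlier proofs of soundness \cite{Hug19,HSW21} recover a derivation from such a picture. They \emph{sequentialize} the fonet into logical rules, and decompose the skew bifibration into structural rules. This paper does neither. It reads $N$ as a formula, here $\theta=(\exists x\,\bar px)\vee(\exists x\forall y\,py)$, and argues about truth in two steps.
\begin{enumerate}
\item \emph{$\theta$ is valid.} The fonet condition yields a prenex form of $\theta$, here $\exists x_2\forall y\exists x_1(\bar px_1\vee py)$, whose matrix becomes a tautology when each existential variable is replaced by a term in earlier variables. Both the prefix and the tautology come from one shortest-cycle argument.
\item \emph{$\theta$ entails $\varphi$.} Write $\theta^\circ$ and $\varphi^\circ$ for the formulas with their quantifiers erased and \emph{no variable renamed}. For a suitable prenex prefix $Q$ of $\varphi$,
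\[\theta\;\models\;Q\,\theta^\circ\;\models\;Q\,\varphi^\circ\;\equiv\;\varphi .\]
The first entailment moves quantifiers. The second is propositional.
\end{enumerate}

Sections~\ref{sec:notation}--\ref{sec:cps} recall the definitions of \cite{Hug19} and state the theorem (Theorem~\ref{thm:main}), which is proved in \S\ref{sec:sound} and \S\ref{sec:complete}. Three textbook results are used without proof: the prenex laws, the unification theorem and the cotree of a cograph. Each is stated in \S\ref{sec:notation}.

\section{Notation and terminology}\label{sec:notation}

\paragraph{First-order logic.}
We work without equality, with arbitrary function and predicate symbols. Predicate symbols come in \defn{dual} pairs $p,\bar p$ of equal arity. An \defn{atom} is $1$, $0$ or $pt_1\ldots t_n$ for terms $t_i$, and the dual of $\alpha=pt_1\ldots t_n$ is $\bar\alpha=\bar pt_1\ldots t_n$. Formulas are built from atoms with $\wedge,\vee,\forall x,\exists x$, and $\nabla$ stands for either quantifier symbol. Structures are non-empty and interpret $\bar p$ as the complement of $p$. We write $\theta\models\varphi$ if every structure and assignment satisfying $\theta$ satisfies $\varphi$, and $\equiv$ for mutual entailment.

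When we speak of the subformulas, atoms or quantifiers of a formula, we mean occurrences. The quantifier at the head of $\nabla x\,\psi$ \defn{governs} everything in $\psi$. The \defn{matrix} $\psi^\circ$ is $\psi$ with all quantifiers erased. A formula is \defn{rectified} if no variable is quantified twice, or is both quantified and free. As in \cite{Hug19}, the formula to be proved is taken to be rectified; auxiliary formulas need not be.

The \defn{prenex laws} give $\varphi\equiv Q\,\varphi^\circ$ whenever $\varphi$ is rectified and $Q$ lists its quantifiers, each before those it governs. The \defn{unification theorem} \cite{Rob65} concerns a finite system of term equations, with some variables designated as unknowns. If the system has a solution, then it has a \defn{most general} one, from which every solution arises by a further substitution for unknowns.

\paragraph{Graphs.}
Graphs are finite, undirected and loopless. We write $v\sim w$ for adjacency, so $v\not\sim v$. The \defn{union} $G+H$ places $G$ and $H$ side by side, and the \defn{join} $G\times H$ also adds all edges between them. A set of vertices is a \defn{clique} if its members are pairwise adjacent, and \defn{stable} if no two are adjacent. It is a \defn{module} if each vertex outside it is adjacent to all of it or to none of it. It \defn{induces a matching} if it is non-empty and each member has exactly one neighbour in it.

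A \defn{cograph} is a graph with no induced path on four vertices. Equivalently, for all vertices, distinct or not,
\begin{equation}\label{eq:P4}
a\sim b\sim c\sim d\quad\text{implies}\quad a\sim c\ \text{ or }\ b\sim d\ \text{ or }\ a\sim d .
\end{equation}
The non-empty cographs are the graphs built from single vertices by union and join, and each has a unique \defn{cotree} \cite{CLS81}. This is a rooted tree whose leaves are the vertices. Its inner nodes have at least two children and are labelled alternately $+$ and $\times$, and two vertices are adjacent exactly when their least common ancestor is a $\times$. The leaves below any node form a module.

\section{Fographs (first-order cographs)}

\begin{definition}
The \defn{graph} of a formula is the labelled cograph given by
\[
\begin{array}{c}
\G(\alpha)=\bullet\alpha\qquad
\G(\psi\vee\chi)=\G(\psi)+\G(\chi)\qquad
\G(\psi\wedge\chi)=\G(\psi)\times\G(\chi)\\[1ex]
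\G(\forall x\,\psi)=\bullet x+\G(\psi)\qquad
\G(\exists x\,\psi)=\bullet x\times\G(\psi)
\end{array}
\]
where $\bullet\lambda$ is a single vertex labelled $\lambda$.
\end{definition}
We identify the vertices of $\G(\psi)$ with the atoms and quantifiers of $\psi$. The vertices of a subformula form a module. An $\exists$ is adjacent to all the vertices it governs, and a $\forall$ to none of them.

Consider a cograph labelled by variables and atoms, with at least one atom. A vertex labelled by the variable $x$ is an \defn{$x$-binder}. A vertex labelled by an atom is a \defn{literal}, and an \defn{$x$-literal} if the atom contains $x$. The \defn{scope} of a binder is the set of leaves below its parent in the cotree.\footnote{This is the smallest proper strong module containing the binder, which is how \cite{Hug19} phrases it.} The binder is \defn{existential} if that parent is a $\times$, and \defn{universal} if it is a $+$. An $x$-binder \defn{binds} the $x$-literals in its scope.

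\begin{definition}
Such a cograph is a \defn{fograph} if, for every $x$, the scope of each $x$-binder contains a literal and contains no second $x$-binder.
\end{definition}
Scopes that meet are nested, so in a fograph at most one $x$-binder binds a given literal. A \defn{rectified form} of a fograph is obtained by giving each binder its own fresh variable, both in its label and in the literals it binds. The choice of names is immaterial.

The cotree of $\G(\psi)$ arises from the defining expression by merging adjacent nodes with the same label. Hence $\exists$ and $\forall$ become existential and universal binders, and the scope of a quantifier contains everything it governs, and possibly more.

Call $\theta$ \defn{faithful} if $\G(\theta)$ is a fograph in which each $x$-binder binds just the $x$-literals that it governs. Rectified formulas are faithful. If $\theta$ is faithful, then no $x$-quantifier governs another, and renaming the bound variables of $\theta$ apart produces a rectified form of $\G(\theta)$.

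\begin{lemma}\label{lem:read}
Every fograph is the graph of a faithful formula.
\end{lemma}
\begin{proof}
Read the cotree from the leaves up. A literal is read as its atom. Suppose a $+$ node has binder children $x_1,\ldots,x_k$ and its other children are read as $\theta_1,\ldots,\theta_m$. Then $m\ge1$, because scopes contain literals, and we read the node as $\forall x_1\ldots\forall x_k(\theta_1\vee\cdots\vee\theta_m)$. Treat a $\times$ node likewise with $\exists$ and $\wedge$. Each quantifier then governs exactly the literals in its scope.
\end{proof}

\section{Skew bifibrations}

A graph homomorphism $f:K\to G$ is a \defn{skew fibration} if, whenever $f(v)\sim w$, there is a vertex $u\sim v$ with $f(u)\not\sim w$. We call $u$ a \defn{lifting of $w$ at $v$}.

\begin{definition}
A \defn{skew bifibration} $f:K\to G$ of fographs is a skew fibration such that
\begin{itemize}
\item $f$ preserves labels, and sends existential binders to existential binders;
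\item if $b$ binds $l$ then $f(b)$ binds $f(l)$, and if $c$ binds $f(l)$ then exactly one vertex of $f^{-1}(c)$ binds $l$.
\end{itemize}
\end{definition}
The second condition says that $f$ is a fibration of the directed \emph{binding graphs}.

\section{Fonets (first-order nets)}

A fograph is \defn{linked} if it comes with disjoint pairs of vertices, called \defn{links}, such that each link consists of two non-adjacent literals with dual predicate symbols, and every literal not labelled $1$ lies in a link.

Pass to a rectified form, and identify binders with their variables. A \defn{dualizer} is a substitution $\delta$ of terms for the existential variables that makes the two atoms of every link dual. A \defn{dependency} is a pair $\{x,y\}$, with $x$ existential and $y$ universal, such that $y$ occurs in $\delta(x)$ for every dualizer $\delta$. Links and dependencies are \defn{leaps}, and they are the edges of the \defn{leap graph}. A set of vertices \defn{induces a bimatching} if it induces a matching both in the fograph and in the leap graph.

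\begin{definition}
A linked fograph is a \defn{fonet} if it has a dualizer and no set of vertices induces a bimatching.
\end{definition}

\section{Combinatorial proofs}\label{sec:cps}

\begin{definition}
A \defn{combinatorial proof} of a rectified formula $\varphi$ consists of a fonet $N$ and a skew bifibration $f:N\to\G(\varphi)$.
\end{definition}

\begin{theorem}[Soundness]\label{thm:sound}
Every formula with a combinatorial proof is valid.
\end{theorem}
\begin{theorem}[Completeness]\label{thm:complete}
If a formula is valid, then it has a combinatorial proof.
\end{theorem}
These are proved in \S\ref{sec:sound} and \S\ref{sec:complete}. Together they give the main theorem of \cite{Hug19}.
\begin{theorem}[Soundness \& Completeness]\label{thm:main}
The first-order formulas with a combinatorial proof are exactly the valid ones.
\end{theorem}

\section{Proof of the Soundness Theorem}\label{sec:sound}

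\subsection{Soundness of fonets}

We use the absence of bimatchings only through the next lemma. A \defn{trap} is a pair $(A,B)$ of sets of vertices such that
\begin{itemize}
\item $A$ is non-empty and stable, and neither $A$ nor $B$ contains a leap;
\item each vertex of $A$ has a leap to a vertex of $B$, and each vertex of $B$ has a neighbour in $A$.
\end{itemize}

\begin{lemma}\label{lem:trap}
A fonet has no trap.
\end{lemma}
\begin{proof}
Let $(A,B)$ be a trap. The two sets are disjoint, since $A$ is stable. Direct the leaps between them from $A$ to $B$, and the edges between them from $B$ to $A$. Every vertex of $A\cup B$ has an outgoing arc, so there is a shortest directed cycle. Let $W$ be its vertex set. Any further arc within $W$ would give a shorter cycle, so each vertex of $W$ has exactly one leap and exactly one edge to the opposite side of $W$.

Thus $W$ induces a bimatching, unless $b\sim b'$ for some $b,b'\in B\cap W$. But then their successors $a,a'$ on the cycle give a path $a\sim b\sim b'\sim a'$ that violates \eqref{eq:P4}.
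\end{proof}

For the rest of this subsection, $\theta$ is a rectified formula and $\G(\theta)$ is linked so as to be a fonet.

\begin{lemma}\label{lem:taut}
If $\delta$ is a dualizer, then $\theta^\circ\delta$ is valid.
\end{lemma}
\begin{proof}
Suppose some structure and assignment falsify $\theta^\circ\delta$. Give each literal the truth value of its atom under $\delta$, so each link has one true and one false end.

There is a non-empty stable set $A$ of false literals such that every other literal has a neighbour in $A$. To build it, descend through $\theta$, passing over quantifiers, entering both sides of each false disjunction and one false side of each false conjunction, and collect the literals reached. No member of $A$ is labelled $1$, so each is linked to a true literal. Hence $(A,B)$ is a trap, where $B$ is the set of true literals.
\end{proof}

\begin{lemma}\label{lem:order}
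The quantifiers of $\theta$ can be listed so that each comes before those it governs, and $\forall y$ comes before $\exists x$ for every dependency $\{x,y\}$.
\end{lemma}
\begin{proof}
It suffices to show that every non-empty set $R$ of quantifiers has a member that may be listed first. Let $O$ consist of the members of $R$ governed by no member of $R$, and let $B$ consist of the universal members of $R$. If no member of $R$ may be listed first, then every member of $O$ is existential and has a dependency with a member of $B$.

Let $A$ be a maximal stable subset of $O$. Each $b\in B$ is governed by some $e\in O$, so $b\sim e$. If $e\notin A$, then $e\sim a$ for some $a\in A$. This $a$ lies outside the subformula headed by $e$, which is a module, so $b\sim a$. Hence $(A,B)$ is a trap.
\end{proof}

\begin{lemma}[Fonet soundness]\label{lem:net}
$\theta$ is valid.
\end{lemma}
\begin{proof}
Dualizers are the solutions of a system of term equations whose unknowns are the existential variables. Let $\delta$ be a most general one. If a universal variable $y$ occurs in $\delta(x)$, it survives every substitution for unknowns, so $\{x,y\}$ is a dependency. Replace all existential variables occurring in the terms $\delta(x)$ by one fresh variable; $\delta$ remains a dualizer.

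Let $P$ be the list from Lemma~\ref{lem:order}, so that $\theta\equiv P\,\theta^\circ$. Each variable of $\delta(x)$ either precedes $x$ in $P$ or is absent from $P$. So, in any structure and under any assignment, we can go through $P$ from left to right and give each existential $x$ the value of $\delta(x)$, whatever values the universal variables receive. At the end $\theta^\circ$ has the truth value of $\theta^\circ\delta$, which is true by Lemma~\ref{lem:taut}.
\end{proof}

\subsection{Soundness of skew bifibrations}

The following lemma is due to Hughes \cite{Hug06b}. We give a direct proof.

\begin{lemma}\label{lem:clique}
A skew fibration $f$ between non-empty cographs maps each maximal clique $C$ onto a maximal clique.
\end{lemma}
\begin{proof}
Certainly $f(C)$ is a clique. Suppose the set $T$ of vertices adjacent to all of $f(C)$ is non-empty. By lifting, there are pairs $(u,w)$ with $w\in T$ and $f(u)\not\sim w$. Choose one in which $u$ has the most neighbours in $C$, and note that $u\notin C$. We find $v\in C$ with $v\not\sim u$, and a lifting $u'$ of $w$ at $v$ with $f(u')\not\sim f(u)$.
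\begin{itemize}
\item If $f(u)\in T$, we may assume $w=f(u)$. By maximality of $C$ some $v\in C$ is not adjacent to $u$, and any lifting $u'$ of $w$ at $v$ will do.
\item Otherwise take $v\in C$ with $f(v)\not\sim f(u)$, and any lifting $u'$ of $w$ at $v$. Then $f(u')\not\sim f(u)$, or else the path $f(u)\sim f(u')\sim f(v)\sim w$ would violate \eqref{eq:P4}.
\end{itemize}
In both cases $u'\not\sim u$. If $c\in C$ is a neighbour of $u$, then \eqref{eq:P4} applied to $u\sim c\sim v\sim u'$ gives $c\sim u'$. Since also $v\sim u'$, the pair $(u',w)$ contradicts our choice.
\end{proof}

For the rest of this subsection, $\varphi$ is rectified, $\theta$ is faithful and $f:\G(\theta)\to\G(\varphi)$ is a skew bifibration.

\begin{lemma}\label{lem:matrix}
$\theta^\circ\models\varphi^\circ$.
\end{lemma}
\begin{proof}
Fix a structure and an assignment. Call a vertex true if it is a true literal or an existential binder. The maximal cliques of a union are those of its two parts, and the maximal cliques of a join are the unions of one from each part. So, by induction on $\psi$, the matrix $\psi^\circ$ is true exactly when $\G(\psi)$ has a maximal clique consisting of true vertices. Now $f$ preserves true vertices, and it preserves maximal cliques by Lemma~\ref{lem:clique}.
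\end{proof}

The \defn{depth} of a quantifier of $\varphi$ is the number of $\exists$ quantifiers governing it. Let $Q$ list the quantifiers of $\varphi$ by increasing depth, with $\forall$ before $\exists$ at equal depth, and otherwise from left to right. Each quantifier comes before those it governs, so $\varphi\equiv Q\,\varphi^\circ$.

\begin{lemma}\label{lem:depth}
Suppose a $\forall$ quantifier $b$ of $\theta$ governs $v$. Then every $\exists$ quantifier $e$ of $\varphi$ that governs $f(b)$ also governs $f(v)$.
\end{lemma}
\begin{proof}
The neighbours of $b$ lie outside the subformula it heads, so they are all neighbours of $v$. Hence $f(v)\not\sim f(b)$, since $f(v)$ can have no lifting at $b$.

Let $M$ be the module consisting of $e$ and the vertices it governs. Any vertex adjacent to exactly one of $e$ and $f(b)$ lies in $M$. Take a lifting $u$ of $e$ at $b$. Then $f(u)\sim f(b)$ and $f(u)\not\sim e$, so $f(u)\in M$. As $e$ is adjacent to the rest of $M$, we get $f(u)=e$. Now $u\sim v$ gives $f(v)\sim e$. Since $f(v)\not\sim f(b)$, it follows that $f(v)\in M\setminus\{e\}$.
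\end{proof}

\begin{lemma}\label{lem:prefix}
$\theta\models Q\,\theta^\circ$.
\end{lemma}
\begin{proof}
For a subformula $\psi$ of $\theta$, obtain $Q_\psi$ from $Q$ by deleting the variables of the quantifiers that govern $\psi$ in $\theta$. Then:
\begin{center}
$(*)$\quad if a variable $x$ of $Q_\psi$ occurs in $\psi^\circ$, then $\psi$ contains an $x$-quantifier.
\end{center}
Indeed, the image of an $x$-literal of $\psi$ is bound in $\G(\varphi)$, so the literal is itself bound by an $x$-binder. By faithfulness that binder governs the literal. It does not govern $\psi$, so it lies in $\psi$.

We prove $\psi\models Q_\psi\,\psi^\circ$ by induction on $\psi$. The lemma is the case $\psi=\theta$.
\begin{itemize}
\item $\psi$ is an atom. By $(*)$ all quantifiers in $Q_\psi$ are vacuous.
\item $\psi=\psi_1\vee\psi_2$. Here $\psi_i\models Q_\psi\,\psi_i^\circ\models Q_\psi\,\psi^\circ$ for $i=1,2$.
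\item $\psi=\psi_1\wedge\psi_2$. No variable $x$ of $Q_\psi$ occurs in both $\psi_1^\circ$ and $\psi_2^\circ$. Otherwise $(*)$ would give two adjacent $x$-binders, both mapped to the only $x$-binder of $\G(\varphi)$. Hence $\psi\models Q_\psi\,\psi_1^\circ\wedge Q_\psi\,\psi_2^\circ\equiv Q_\psi\,\psi^\circ$.
\item $\psi=\nabla x\,\chi$, with head $b$. No other $x$-quantifier governs $b$, so $x$ appears in $Q_\psi$, and $Q_\chi$ is $Q_\psi$ without $x$. By induction $\psi\models\nabla x\,Q_\chi\,\psi^\circ$. It remains to move $x$ rightwards to its place in $Q_\psi$.

If $f(b)$ is existential, replace $\nabla x$ by $\exists x$ and move it. Both steps preserve truth.

If $f(b)$ is universal, then $\nabla=\forall$, since $f$ preserves existential binders. Let $\exists z$ be in $Q_\chi$, with $z$ occurring in $\psi^\circ$. By $(*)$ for $\chi$, the quantifier $b$ governs a $z$-quantifier. By Lemma~\ref{lem:depth} the depth of $\exists z$ in $\varphi$ is at least that of $\forall x$, so $\exists z$ comes after $\forall x$ in $Q$. Thus $\forall x$ has to pass only universal and vacuous quantifiers.\qedhere
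\end{itemize}
\end{proof}

\subsection{Proof of the Soundness Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Let $f:N\to\G(\varphi)$ be a combinatorial proof. By Lemma~\ref{lem:read}, $N=\G(\theta)$ for a faithful $\theta$. Renaming the bound variables of $\theta$ apart gives an equivalent formula whose graph is a rectified form of $N$, so $\theta$ is valid by Lemma~\ref{lem:net}. By Lemmas~\ref{lem:prefix} and~\ref{lem:matrix}, $\theta\models Q\,\theta^\circ\models Q\,\varphi^\circ\equiv\varphi$.
\end{proof}

\section{Proof of the Completeness Theorem}\label{sec:complete}

Fix a rectified formula $\varphi$. We use only the function symbols of $\varphi$, so there are countably many terms. The variables not quantified in $\varphi$ are \defn{parameters}, and they are never quantified in this section. A term is \defn{ground} if all its variables are parameters. Thus substituting a ground term $t$ for $x$, written $\psi[t/x]$, never captures a variable.

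We shall find a formula $\theta$ that is an \emph{expansion} of $\varphi$ and has a \emph{linear proof}. The linear proof supplies the fonet, and the expansion supplies the skew bifibration.

\subsection{Linear proofs give fonets}

A \defn{linear proof} derives a multiset of formulas by the rules
\[
\frac{}{\alpha,\bar\alpha}\qquad
\frac{}{\;1\;}\qquad
\frac{\Gamma,\theta_1,\theta_2}{\Gamma,\theta_1\vee\theta_2}\qquad
\frac{\Gamma_1,\theta_1\quad\Gamma_2,\theta_2}{\Gamma_1,\Gamma_2,\theta_1\wedge\theta_2}\qquad
\frac{\Gamma,\theta[t/x]}{\Gamma,\exists x\,\theta}\qquad
\frac{\Gamma,\theta[a/x]}{\Gamma,\forall x\,\theta}
\]
Here $\alpha$ is an atom other than $0$ and $1$, the \defn{witness} $t$ is ground, and the \defn{eigenvariable} $a$ is a parameter absent from the conclusion.

\begin{lemma}\label{lem:linear}
If a faithful formula $\theta$ has a linear proof, then $\G(\theta)$ can be linked so as to be a fonet.
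\end{lemma}
\begin{proof}
Rename eigenvariables so that each serves a single $\forall$ rule and occurs, in formulas and in witnesses, only above that rule. Each vertex of $\G(\theta)$ is introduced by one rule, and \emph{belongs} to the subproofs containing that rule. Only a $\vee$ rule can unite two formulas of one multiset, so:
\begin{center}
$(\dagger)$\quad vertices in different formulas of the conclusion of a subproof are not adjacent in $\G(\theta)$.
\end{center}
Link the two literals of each axiom $\alpha,\bar\alpha$; they are non-adjacent by $(\dagger)$. Rectify by naming each universal binder after its eigenvariable and giving each existential binder a fresh name. Substituting the witnesses for the existential variables returns each literal to the atom in its axiom, so this substitution is a dualizer. If $\{x,y\}$ is a dependency, then $y$ occurs in the witness for $x$, and so:
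\begin{center}
$(\ddagger)$\quad the existential end of a dependency is introduced above the universal end.
\end{center}

Suppose $W$ is a minimal set inducing a bimatching, and consider the last rule of the smallest subproof to which all of $W$ belongs. It is not an axiom, since $W$ contains an edge. It is not a $\vee$ rule, which introduces no vertex. If it is a quantifier rule, then its binder lies in $W$. But a universal binder has no neighbour in this subproof, by $(\dagger)$, and an existential binder has no leap in it, by $(\ddagger)$.

So it is a $\wedge$ rule, and its premises divide $W$ into non-empty parts $W_1$ and $W_2$. By $(\ddagger)$ and the choice of links, no leap joins the two parts, so $|W_1|$ is even. The edges between the parts join every vertex of $W$ in one conjunct to every vertex of $W$ in the other. As $W$ induces a matching, there is at most one such edge, and by parity there is none. So $W_1$ induces a bimatching, contrary to minimality.
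\end{proof}

\subsection{Expansions give skew bifibrations}

Call a formula \defn{connected} if it is an atom, a conjunction or of the form $\exists x\,\psi$. Define $\theta\ex\psi$, read ``$\theta$ is an \defn{expansion} of $\psi$'', inductively:
\begin{enumerate}
\item[(E1)] $\alpha\ex\alpha$ for each atom $\alpha$.
\item[(E2)] If $\theta_i\ex\psi_i$, then $\theta_1\wedge\theta_2\ex\psi_1\wedge\psi_2$, \ $\theta_1\vee\theta_2\ex\psi_1\vee\psi_2$ \ and \ $\nabla x\,\theta_1\ex\nabla x\,\psi_1$.
\item[(E3)] If $\theta\ex\psi_1$ or $\theta\ex\psi_2$, then $\theta\ex\psi_1\vee\psi_2$.
\item[(E4)] If $\theta_1\ex\psi$ and $\theta_2\ex\psi$, with $\psi$ connected, then $\theta_1\vee\theta_2\ex\psi$.
\end{enumerate}
A derivation of $\theta\ex\psi$ determines a homomorphism $f:\G(\theta)\to\G(\psi)$, which sends each atom and quantifier to the one it copies. It preserves labels and the kinds of quantifiers. If $q$ governs $f(v)$, then some copy of $q$ governs $v$.

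\begin{lemma}\label{lem:expansion}
If $\theta\ex\varphi$, then $\theta$ is faithful and $f:\G(\theta)\to\G(\varphi)$ is a skew bifibration.
\end{lemma}
\begin{proof}
First, the map of any expansion is a skew fibration, by induction on the derivation. New edges need lifting only in the $\wedge$ and $\exists$ cases of (E2), where $f$ is a join $K_1\times K_2\to G_1\times G_2$ of skew fibrations with non-empty sources. Say $v$ is in $K_1$ and $w$ is in $G_2$, and take any $u$ in $K_2$. If $f(u)\not\sim w$, then $u$ is a lifting of $w$ at $v$. Otherwise a lifting of $w$ at $u$ within $K_2$ serves.

Next we show that $\G(\theta)$ is a fograph. Every quantifier governs a literal, so every scope contains one. Let $b,b'$ be distinct $x$-binders. They copy the same quantifier of $\varphi$, so they are brought together by an instance $\theta_1\vee\theta_2\ex\psi$ of (E4), say with $b$ in $\theta_1$ and $b'$ in $\theta_2$. Thus $b\not\sim b'$. If $b$ is existential, this already puts $b'$ outside its scope.

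Suppose $b$ is universal. The formula $\psi$ is connected and is not an atom, so $\G(\psi)$ is a join and $f(b)$ has a neighbour in it. By lifting, $b$ has a neighbour $u$ in $\theta_1$. This $u$ is outside the scope of $b$, which is a module, and $u\not\sim b'$. So again $b'$ is outside the scope of $b$.

Finally, let $x$ be quantified in $\varphi$. The only $x$-binder of $\G(\varphi)$ governs and binds all its $x$-literals. So each $x$-literal of $\G(\theta)$ is governed, hence bound, by an $x$-binder, and in a fograph no other $x$-binder can bind it. This gives both faithfulness and the binding condition on $f$.
\end{proof}

\subsection{Valid formulas have linearly provable expansions}

Call a finite multiset of formulas \defn{good} if we can delete some members, and replace each remaining member by an expansion of it, so that the result has a linear proof. The formulas below are subformulas of $\varphi$ with ground terms substituted for the variables that have become free.

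\begin{lemma}\label{lem:good}
\begin{enumerate}
\item[(a)] If $\Gamma$ contains $1$ or two dual atoms, then it is good.
\item[(b)] If $\Gamma,\psi_1,\psi_2$ is good, then so is $\Gamma,\psi_1\vee\psi_2$.
\item[(c)] If $\Gamma,\psi[a/x]$ is good, for a parameter $a$ not in $\Gamma$ or $\psi$, then so is $\Gamma,\forall x\,\psi$.
\item[(d)] If $\exists x\,\psi\in\Gamma$ and $\Gamma,\psi[t/x]$ is good, for a ground term $t$, then so is $\Gamma$.
\item[(e)] If $\psi_1\wedge\psi_2\in\Gamma$, all members of $\Gamma$ are connected, and both $\Gamma,\psi_1$ and $\Gamma,\psi_2$ are good, then so is $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is given by the axioms. In (b)--(e), if some hypothesis is witnessed with all the formulas outside $\Gamma$ deleted, then $\Gamma$ is good and we are done. In (b), if just one $\psi_i$ is deleted, use (E3).

Otherwise apply the matching linear rule, and (E2). For the quantifier rules, note that an expansion of $\psi[t/x]$ has the form $\theta[t/x]$ with $\theta\ex\psi$ (copy the same occurrences), and that expanding introduces no new parameter. In (d) and (e) we may be left with several expansions of one connected member of $\Gamma$. Merge them using the $\vee$ rule and (E4).
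\end{proof}

\begin{lemma}\label{lem:model}
If $\varphi$ is valid, then it is good.
\end{lemma}
\begin{proof}
Suppose $\varphi$ is not good. Starting from $\varphi$, we build a sequence of multisets, none of them good. While some member is not connected, break it up using (b) or (c); this stops after finitely many steps. Whenever all members are connected, perform one of the following tasks:
\begin{itemize}
\item for a member $\exists x\,\psi$ and a ground term $t$, add $\psi[t/x]$, using (d);
\item for a member $\psi_1\wedge\psi_2$, add a conjunct that keeps the multiset from being good, using (e).
\end{itemize}
Connected members are never removed, and there are countably many tasks. So we can arrange that every task which becomes available is eventually performed.

Let $H$ be the set of all formulas that ever appear. By (a), $H$ contains neither $1$ nor two dual atoms. Take the structure of ground terms, with each parameter denoting itself, and interpret the predicate symbols so that all atoms in $H$ are false. The set $H$ contains both sides of each of its disjunctions, one side of each of its conjunctions, one ground instance of each of its universal formulas, and all ground instances of each of its existential formulas. By induction on the number of connectives and quantifiers, every formula in $H$ is false. In particular $\varphi$ is not valid.
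\end{proof}

\subsection{Proof of the Completeness Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $\varphi$ be valid. The empty multiset has no linear proof, so by Lemma~\ref{lem:model} some $\theta\ex\varphi$ has one. By Lemma~\ref{lem:expansion}, $\theta$ is faithful and there is a skew bifibration $\G(\theta)\to\G(\varphi)$. By Lemma~\ref{lem:linear}, its source can be linked so as to be a fonet.
\end{proof}

\section{Conclusion and related work}

Theorem~\ref{thm:main}, the notions of fograph, skew bifibration and fonet, and the example in \S\ref{sec:intro} are due to Hughes \cite{Hug19}. They build on his propositional system \cite{Hug06a}, on unification nets \cite{Hug18} and on Retor\'e's cograph proof nets \cite{Ret03}. The soundness proof in \cite{Hug19} runs through more than sixty lemmas. It splits fonets using Kotzig's theorem on unique perfect matchings \cite{Kot59}, and factors skew bifibrations into contractions and weakenings. Its completeness proof translates cut-free sequent proofs \cite{Gen35}.

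The closest earlier work is the simpler proof by Hughes, Stra\ss burger and Wu \cite{HSW21}. They pass through a deep inference system and a decomposition theorem for it, turning the fonet into the linear part of a derivation and the skew bifibration into its resource management. Here Lemma~\ref{lem:trap}, applied twice, takes the place of sequentialization. Lemmas~\ref{lem:clique}--\ref{lem:prefix} take the place of the decomposition of skew bifibrations. These replacements, and the passage through $Q\,\theta^\circ$ in particular, are the contribution of this paper. The longer routes do yield more than Theorem~\ref{thm:main}: for example, \cite{HSW21} shows that every combinatorial proof is the image of a syntactic one, which we do not reprove.

Several ingredients are borrowed. Lemma~\ref{lem:clique} is from \cite{Hug06b}, and evaluating a cograph by its maximal stable sets, or dually its maximal cliques, is from \cite{Hug06a}. So is the parity argument that ends Lemma~\ref{lem:linear}. Dependencies are computed from a most general unifier in \cite{Hug18,Hug19}. Certifying validity by a prenex form and a tautological instance goes back to Herbrand \cite{Her30}, and ordering conditions like that of Lemma~\ref{lem:order} are familiar from the connection method \cite{Bib81} and expansion trees \cite{Mil87}.

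The completeness proof follows known lines more closely. Separating a linear proof from contraction and weakening is the idea behind \cite{Hug06b,HSW21}, our expansions are a variant of those of \cite{Mil87}, and Lemma~\ref{lem:model} is the usual Hintikka construction \cite{Smu68}. Restricting (E4) to connected formulas removes the need to merge duplicate universal binders, which arises in the treatment of contraction in \cite{Hug19}.

\end{document}
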